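\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\numberwithin{equation}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\kmin}{\kappa_{\min}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}

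\title[A direct proof of the convergence of volume forms]{A direct proof of the convergence of volume forms on a family of log-Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shivaprasad's theorem that the volume forms on a degenerating family of sub-log-canonical, log-Calabi-Yau varieties converge, after rescaling, to a measure on a Berkovich space. The proof uses a single snc model. In logarithmic polar coordinates, a test function on the hybrid space converges almost everywhere to its value at a monomial valuation, and the theorem follows by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

A log-Calabi-Yau pair comes with a pluricanonical form, unique up to a scalar, and hence with a natural measure, which may have infinite mass. Boucksom and Jonsson \cite{BJ} found the limit of these measures in a one-parameter degeneration when the mass is finite. Shivaprasad \cite{Shi} extended their result to log canonical singularities. The purpose of this paper is to prove his theorem in a more direct way.

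Let $X\to\D^*$ be a proper flat family of irreducible normal varieties of dimension $n$. Let $B$ be a $\Q$-Weil divisor on $X$ such that $m(K_{X/\D^*}+B)$ is a trivial line bundle for some $m\geq1$, and let $\eta$ be a generating section. For $0<|t|\ll1$ we get a measure $\mu_t=|\eta_t|^{2/m}$ on $X_t$, carried by $X_t^{\mathrm{reg}}\setminus B$. If $\eta_t=g\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$ in local coordinates, then $\mu_t$ is $|g|^{2/m}$ times Lebesgue measure. (This is the normalization of \cite{BJ}; that of \cite{Shi} differs by a constant.) We make the two assumptions of \cite{Shi}.
\begin{itemize}
\item The pair is projective and meromorphic: $X$ and the support of $B$ are defined in $\PP^N\times\D^*$ by homogeneous polynomials whose coefficients are holomorphic on $\D^*$ and meromorphic at $0$.
\item The form $\eta$ has analytic singularities at $0$: it is meromorphic on the closure $\overline X\subset\PP^N\times\D$, that is, on a resolution of $\overline X$.
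\end{itemize}
In \cite{Shi} the second condition is phrased by extending $\eta$ to a section of a line bundle on a model. That bundle differs from the log canonical bundle by a divisor supported on the central fiber \cite[\S4.1]{Shi}, which gives our formulation.

The equations of $X$ define a variety $X_K$ over $K=\C(\!(t)\!)$. The hybrid space $X^\hyb$ is a compact space over a closed disk $|t|\le r<1$. Its fiber over $t\neq0$ is $X_t$, and its fiber over $0$ is the Berkovich space $X_K^\an$. If $Z\subset X$ is a meromorphic subset, such as the support of $B$, removing the locus of its equations gives an open set $(X,Z)^\hyb$ with central fiber $X_K^\an\setminus Z_K^\an$. These notions are recalled in Section~\ref{SecBerk}.

\begin{mainthm}\label{ThmA}
Let $(X,B)$ and $\eta$ be as above, with $(X,B)$ sub-log-canonical. There are constants $d\in\N$, $\kmin\in\Q$ and a nonzero measure $\mu_0$ on $X_K^\an\setminus B_K^\an$ with the following property. If $Z\subset X$ is a nowhere dense meromorphic subset containing the non-klt locus of $(X,B)$ for $|t|\ll1$, then
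\[
\frac{\mu_t}{|t|^{2\kmin}(2\pi\log|t|^{-1})^d}\longrightarrow\mu_0\qquad(t\to0)
\]
weakly on $(X,Z)^\hyb$, that is, against continuous functions with compact support.
\end{mainthm}

The main theorem of \cite{Shi} is the case $Z=\supp B$. This choice is allowed whenever $X\setminus B$ is klt, for example when $X$ is smooth. If $X_t\setminus B$ has non-klt points, then $\mu_t$ is not locally finite there, and weak convergence has to be understood away from them: Example~\ref{EgQuartic} shows that the statement is otherwise false. Theorem~\ref{ThmA} covers this case as well, since $Z$ may be the non-klt locus itself. The limit is an explicit sum of Lebesgue measures on faces of a skeleton; see \eqref{EqLimit}.

Our argument also gives the second theorem of \cite{Shi}, in which the central fiber is a dual complex and no projectivity is needed.

\begin{mainthm}\label{ThmB}
Let $X\to\D^*$ be a holomorphic family of compact complex manifolds, let $B$ be an snc $\Q$-divisor with coefficients at most $1$, and let $\eta$ generate $m(K_{X/\D^*}+B)$. Let $\X$ be a smooth proper model on which $\eta$ is meromorphic and $\X_0+\overline B$ has snc support. With the notation of Section~\ref{SecModel},
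\[
\frac{\mu_t}{|t|^{2\kmin}(2\pi\log|t|^{-1})^d}\longrightarrow\sum_{Y\text{ maximal}}\rho_Y(Y)\,\lambda_Y
\]
weakly on $(\X,B)^\hyb=(X\setminus B)\sqcup\Delta(\X,B)$.
\end{mainthm}

In \cite{Shi}, following \cite{BJ}, Theorem~\ref{ThmA} is deduced from Theorem~\ref{ThmB} applied to all snc models. For this one builds a global $\Log$ map on each model, shows that the limit measures are compatible, proves that $X_K^\an\setminus B_K^\an$ is the inverse limit of the dual complexes, and identifies the inverse limit of the spaces $(\X,B)^\hyb$ with an analytification. Boucksom's recent account of \cite{BJ} also controls the hybrid topology through models and their $\Log$ maps \cite[\S\S5--6]{Bou}. Related limits of integrals are obtained by nonstandard methods in \cite{DHL}.

Our proof of Theorem~\ref{ThmA} needs none of these steps, and it does not use Theorem~\ref{ThmB}. The idea is visible for the form $dz/z$ on $\C^*$. Substituting $z=|t|^we^{2\pi\sqrt{-1}\theta}$ turns the rescaled measure into $dw\,d\theta$, which does not depend on $t$. If $w$ is irrational, then in any power series in $t$ and $z$ one monomial dominates the others as $t\to0$. So the point $(t,z)$ converges in the hybrid space to the monomial valuation of weight $w$. Almost every $w$ is irrational, and dominated convergence applies. We carry this out in the charts of one resolution of $\overline X$.

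The computation in polar coordinates is that of \cite[\S1.4 and Lemma 3.5]{BJ} and \cite[\S4.3]{Shi}; we redo it in full, in a form that gives the bound and the limit at once. The description of valuations as logarithmic limits of complex points goes back to Bergman \cite{Berg} and Morgan--Shalen \cite{MS}. That rationally independent weights single out one monomial is also classical; see for instance \cite[\S1.1]{Bou}. Our contribution is to use this fact to pass to the limit under the integral, for an arbitrary test function on the Berkovich hybrid space. Beyond the construction of the hybrid spaces, the only substantial result used in the proofs is resolution of singularities.

\subsection*{Structure of the paper}
Section~\ref{SecModel} introduces the faces and measures attached to an snc model, and Section~\ref{SecHybrid} recalls the two hybrid spaces. Section~\ref{SecConv} contains the computation in polar coordinates and the proof of Theorem~\ref{ThmB}. Theorem~\ref{ThmA} is proved in Section~\ref{SecNA}.

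\section{The faces and measures associated to an snc model}\label{SecModel}

\subsection{Models}
Let $\Omega=(dt/t)^{\otimes m}\wedge\eta$, a meromorphic $m$-canonical form on the total space. We fix a complex manifold $\X$, proper over a disk, and an snc divisor $D=\sum_iD_i$ on $\X$ with finitely many components, as follows.

For Theorem~\ref{ThmB}, $\X$ is the given model and $D$ is the support of $\X_0+\overline B$. For Theorem~\ref{ThmA}, we apply Hironaka's theorem \cite{Hir,BM} over a disk of radius slightly larger than $r$. It gives a proper bimeromorphic map $\varphi:\X\to\overline X$ from a manifold, and an snc divisor $D\supset\X_0$ such that $\varphi$ identifies $\X\setminus D$ with an open subset of $X^{\mathrm{reg}}\setminus B$. For $0<|t|\ll1$ the set $\varphi(D)\cap X_t$ has dimension less than $n$. So in both cases we may regard $\mu_t$ as a measure on $\X_t\setminus D$.

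On $\X$ we can write
\[
\dv(t)=\sum_ib_iD_i,\qquad \dv(\Omega)=m\sum_i(a_i-1)D_i,
\]
with $b_i\in\N$ and $a_i\in\Q$. Call $D_i$ \emph{vertical} if $b_i>0$. If $b_i=0$, then $a_i$ is the log discrepancy of $D_i$, so $a_i\geq0$ by the sub-log-canonical assumption. The non-klt locus of $(X,B)$ is the union of the images of the $D_i$ with $a_i=b_i=0$. Set
\[
\kmin=\min_{b_i>0}a_i/b_i,
\]
and call $D_i$ \emph{essential} if $a_i=\kmin b_i$.

\subsection{Faces}
A \emph{stratum} is a connected component $Y$ of an intersection $\bigcap_{i\in I}D_i$ in which some $D_i$ is vertical. It is a compact manifold. Its \emph{face} is the possibly unbounded polyhedron
\[
\sigma_Y=\Big\{w\in\R_{\geq0}^I\ \Big|\ \sum_{i\in I}b_iw_i=1\Big\},
\]
and $\sigma_Y^\circ$ is the subset where all $w_i>0$. If $I=\{0,\dots,e\}$ with $b_0>0$, we give $\sigma_Y$ the measure
\[
\lambda_Y=b_0^{-1}\,dw_1\cdots dw_e.
\]
This is the quotient of $dw_0\cdots dw_e$ by $d(\sum b_iw_i)$, so it does not depend on the numbering. It is written $b_\sigma^{-1}\lambda_\sigma$ in \cite{BJ,Shi}.

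A stratum is \emph{essential} if all the $D_i$, $i\in I$, are. Such strata exist, and we let $d$ be the largest dimension of their faces. An essential stratum with $\dim\sigma_Y=d$ is called \emph{maximal}.

\subsection{Charts}\label{SecCharts}
Each point of $\X_0$ is the center of arbitrarily small coordinate polydisks $U=\D_\delta^{n+1}$, with radius $\delta<1$, in which the components of $D$ that meet $U$ are coordinate hyperplanes and $t=z_0^{b_0}\cdots z_n^{b_n}$. (A unit factor in $t$ can be absorbed into a vertical coordinate.) We call these \emph{charts}. Here we have renumbered so that $D_i\cap U=\{z_i=0\}$, and we put $(a_i,b_i)=(1,0)$ when $\{z_i=0\}$ is not part of $D$. Then
\begin{equation}\label{EqOmega}
\Omega=u\prod_{i=0}^nz_i^{ma_i}\cdot\Big(\frac{dz_0}{z_0}\wedge\dots\wedge\frac{dz_n}{z_n}\Big)^{\otimes m}
\end{equation}
for a holomorphic unit $u$. Let $\kappa_U$ be the least ratio $a_i/b_i$ among the vertical coordinates of $U$, and let $c_i=a_i-\kappa_Ub_i\geq0$. We order the coordinates so that
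\[
b_0>0,\qquad c_0=\dots=c_e=0,\qquad c_{e+1},\dots,c_n>0.
\]
Write $z'=(z_0,\dots,z_e)$ and $y=(z_{e+1},\dots,z_n)$. The measure
\[
\rho=\prod_{i>e}|z_i|^{2c_i-2}|dz_i|^2
\]
on $\D_\delta^{n-e}$ is finite. If $e=n$, it is the unit mass on a point.

We always have $\kappa_U\geq\kmin$. When equality holds, $D_0,\dots,D_e$ are exactly the essential components meeting $U$, so $e\leq d$. Hence there are two cases.
\begin{enumerate}
\item[(I)] The chart meets no maximal stratum. Then either $\kappa_U>\kmin$, or $\kappa_U=\kmin$ and $e<d$.
\item[(II)] The chart meets exactly one maximal stratum $Y$. Then $\kappa_U=\kmin$, $e=d$ and $Y\cap U=\{z'=0\}$.
\end{enumerate}

\subsection{The residual measure}
Let $Y$ be maximal. Replacing $\eta$ by a power, assume that $m\kmin$ is an integer. The Poincar\'e residue of $t^{-m\kmin}\Omega$ along $Y$ is a meromorphic $m$-canonical form on $Y$, defined up to sign. By \eqref{EqOmega}, the measure $\rho_Y$ that it induces is given in a chart by
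\[
\rho_Y=|u(0,y)|^{2/m}\rho.
\]
Since $Y$ is compact, $0<\rho_Y(Y)<\infty$.

\section{The hybrid spaces}\label{SecHybrid}

\subsection{The non-Archimedean hybrid space}\label{SecBerk}
Fix $0<r<1$. Let $A_r$ be the Banach ring of Laurent series $\sum\gamma_jt^j$ with $\sum_{\gamma_j\neq0}\max(|\gamma_j|,1)r^j<\infty$. Its elements converge for $0<|t|\leq r$ and are meromorphic at $0$, and it contains the coefficients of the equations of $X$ and $B$. As in \cite[\S5.3]{Shi}, $X^\hyb$ is the Berkovich analytification of the projective $A_r$-scheme defined by the equations of $X$.

We recall its description from \cite{Ber} and \cite[Appendix]{BJ}. It is a compact Hausdorff space, and
\[
X^\hyb=X|_{0<|t|\leq r}\ \sqcup\ X_K^\an .
\]
A point $x\in X_t$ corresponds to the seminorm $f\mapsto|f(x)|^{\log r/\log|t|}$. A point of $X_K^\an$ is represented by a point $x$ of $X_K$ over a valued extension $(K',v)$ of $(K,\ord_t)$, and corresponds to $f\mapsto r^{v(f(x))}$. The analytification of each standard affine piece $\{x_j\neq0\}$ is open, and carries the topology of pointwise convergence of seminorms.

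It is convenient to say this in homogeneous coordinates. Let $\mathcal P$ be the set of homogeneous polynomials in $A_r[x_0,\dots,x_N]$. For $P\in\mathcal P$, define $\ell_P:X^\hyb\to(-\infty,+\infty]$ by
\[
\ell_P(x)=
\begin{cases}
\dfrac{\log|P(x)|-\deg P\cdot\log\max_j|x_j|}{\log|t|}&\text{on }X_t,\\[2ex]
v(P(x))-\deg P\cdot\min_jv(x_j)&\text{on }X_K^\an.
\end{cases}
\]
Then \emph{the topology of $X^\hyb$ is the coarsest for which all the $\ell_P$ are continuous}. Indeed, the piece $\{x_j\neq0\}$ is the set $\{\ell_{x_j}<\infty\}$. On it the seminorm of $P/x_j^{\deg P}$ is $r^{\ell_P-\deg P\cdot\ell_{x_j}}$, and conversely $r^{\ell_P}=|P/x_j^{\deg P}|/\max_i|x_i/x_j|^{\deg P}$ in terms of seminorms.

A \emph{meromorphic subset} $Z\subset X$ is the zero set of finitely many $Q_1,\dots,Q_s\in\mathcal P$, and we set
\[
(X,Z)^\hyb=\{\min\nolimits_j\ell_{Q_j}<\infty\}\subset X^\hyb .
\]
For $Z=\supp B$ this is the space $(X,B)^\hyb$ of \cite{Shi}. The non-klt locus is a meromorphic subset too. Its closure is the image of a divisor under the proper map $\varphi$, hence analytic, and it has such equations by the relative form of Chow's theorem \cite{GR}.

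In the setting of Theorem~\ref{ThmA}, we only use charts so small that $|t|<r$ on $U$ and $\varphi(U)$ lies in a standard affine piece. Then $\varphi$ is given on $U$ by a tuple $\xi=(\xi_0,\dots,\xi_N)$ of holomorphic functions, one of which is $1$. Therefore
\begin{equation}\label{EqEll}
\ell_P\circ\varphi=\frac{\log|P(\xi)|}{\log|t|}+o(1)\qquad(t\to0),
\end{equation}
uniformly on compact subsets of $U$. Since $\ell_{tP}=\ell_P+1$, we may multiply $P$ by a power of $t$ and assume that $P(\xi)$ is holomorphic on $U$.

\subsection{The hybrid space of a dual complex}\label{SecDual}
This subsection concerns only Theorem~\ref{ThmB}, and recalls the space on which it is stated \cite[\S2]{BJ}, \cite[\S3]{Shi}. The faces $\sigma_Y$ glue to the dual complex $\Delta(\X,B)$. Each $w_i$, extended by zero, is a continuous function on it. Near $\X_0$ one patches the local maps
\[
\Big(\log|z_i|\Big/\log\prod\nolimits_j|z_j|^{b_j}\Big)_i
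\]
by a partition of unity to get a map $\Log$ with values in $\Delta(\X,B)$, and one extends it by the identity of $\Delta(\X,B)$. The set $X\setminus B$ is open in $(\X,B)^\hyb$. The basic neighborhoods of $w\in\Delta(\X,B)$ are the sets $\{|t|<\varepsilon\}\cap\Log^{-1}(W)$, with $W$ a neighborhood of $w$.

Near a point of $\X_0$ whose smallest stratum is $Y$, the values of $\Log$ lie in faces containing $\sigma_Y$. Let $z_i$ be a local equation of $D_i$ at this point (a unit if $D_i$ misses it). Two local equations differ by a unit, so, locally uniformly,
\begin{equation}\label{EqLog}
w_i\circ\Log=(1+o(1))\frac{\log|z_i|}{\log|t|}+o(1)\qquad(t\to0).
\end{equation}

\section{Convergence of measure}\label{SecConv}

\subsection{Polar coordinates}
Let $Y$ be a maximal stratum, $y\in Y$ and $w\in\sigma_Y^\circ$. We say that a sequence $p_k\in\X\setminus D$ \emph{tends to $(y,w)$} if $p_k\to y$ in $\X$ and
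\[
\frac{\log|z_i(p_k)|}{\log|t(p_k)|}\longrightarrow w_i\qquad(0\leq i\leq d),
\]
where $z_0,\dots,z_d$ are local equations of the components defining $Y$. The choice of equations does not matter.

\begin{prop}\label{PropMain}
Let $F$ be a bounded continuous function on $\X\setminus D$, defined for $|t|\ll1$. For each maximal stratum $Y$, let $F_Y$ be a continuous function on $\sigma_Y^\circ$. Assume the following.
\begin{enumerate}
\item[(a)] For each compact subset $S$ of a chart there is a constant $C$ such that, for $|t|\ll1$, $F$ vanishes at every point of $S$ where $|z_i|<|t|^C$ for some $i$ with $a_i=b_i=0$.
\item[(b)] For almost every $w\in\sigma_Y^\circ$, the following holds for almost every $y\in Y$: if $p_k$ tends to $(y,w)$, then $F(p_k)\to F_Y(w)$.
\end{enumerate}
Then each $F_Y$ is $\lambda_Y$-integrable, and
\[
\lim_{t\to0}\frac{\int F\,d\mu_t}{|t|^{2\kmin}(2\pi\log|t|^{-1})^d}=\sum_{Y\text{ maximal}}\rho_Y(Y)\int F_Y\,d\lambda_Y .
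\]
\end{prop}

\begin{proof}
Choose finitely many charts $U$ and functions $\chi\in C_c(U)$ whose sum is $1$ near $\X_0$. By properness the sum is $1$ on $\X_t$ for $|t|\ll1$. We treat one term $\int\chi F\,d\mu_t$, with the notation of Section~\ref{SecCharts}.

Up to a null set, $z_1,\dots,z_n$ are nonzero and are local coordinates on $\X_t\cap U$, while $z_0$ is one of the $b_0$ solutions of $z_0^{b_0}=t/(z_1^{b_1}\cdots z_n^{b_n})$. We have $dt/t=\sum b_i\,dz_i/z_i$ and $\prod|z_i|^{a_i}=|t|^{\kappa_U}\prod_{i>e}|z_i|^{c_i}$. So \eqref{EqOmega} gives
\[
\mu_t=b_0^{-2}\,|t|^{2\kappa_U}\,|u|^{2/m}\prod_{i=1}^e\Big|\frac{dz_i}{z_i}\Big|^2\otimes\rho .
\]
For $1\leq i\leq e$ substitute $z_i=|t|^{w_i}e^{2\pi\sqrt{-1}\theta_i}$, so that $|dz_i/z_i|^2=2\pi\log|t|^{-1}\,dw_i\,d\theta_i$. Define $w_0$ by $\sum_{i=0}^eb_iw_i=1$. Then
\begin{equation}\label{EqZzero}
|z_0|=|t|^{w_0}\prod_{i>e}|z_i|^{-b_i/b_0}.
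\end{equation}
All coordinates have modulus less than $1$ on $U$, so $w_0,\dots,w_e>0$ there. Thus $w$ lies in the interior of the face $\sigma$ of the stratum given by $z'=0$. Let $\lambda=b_0^{-1}dw_1\cdots dw_e$ be the measure on this face. We obtain
\begin{equation}\label{EqPolar}
\int\chi F\,d\mu_t=|t|^{2\kappa_U}(2\pi\log|t|^{-1})^e\int_\sigma\Big(\int_{[0,1]^e\times\D_\delta^{n-e}}G_t\,d\theta\,d\rho\Big)d\lambda,
\end{equation}
where $G_t(w,\theta,y)$ is the average of $\chi|u|^{2/m}F$, extended by zero outside $U$, over the $b_0$ choices of $z_0$.

The functions $G_t$ are uniformly bounded. If $i\leq e$ and $b_i=0$, then $a_i=c_i=0$, so by (a) we have $G_t=0$ where $w_i>C$, for $|t|\ll1$. The coordinates $w_i$ with $b_i>0$ are bounded on $\sigma$. Hence $G_t$ vanishes unless $w$ lies in a fixed compact subset of $\sigma$. As $\rho$ is finite, the $G_t$ are dominated by one integrable function.

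In case (I), it follows that \eqref{EqPolar} is $o(|t|^{2\kmin}(\log|t|^{-1})^d)$.

In case (II), the factor in front of the integral is exactly the normalizing factor. Take any sequence $t_k\to0$, and fix $w\in\sigma_Y^\circ$, $\theta$, and $y$ with nonzero coordinates. By \eqref{EqZzero}, the corresponding points of $\X_{t_k}$ lie in $U$ for large $k$ and tend to $(y,w)$, whichever roots $z_0$ are chosen. So by (b), for almost every $w$ we have
\[
G_{t_k}(w,\theta,y)\longrightarrow\chi(0,y)\,|u(0,y)|^{2/m}F_Y(w)\quad\text{for almost every }(\theta,y).
\]
Apply dominated convergence, first in $(\theta,y)$ and then in $w$. It shows that $(\int_Y\chi\,d\rho_Y)F_Y$ is $\lambda_Y$-integrable, and that its integral is the limit of the integral in \eqref{EqPolar}. Summing over $\chi$ finishes the proof.
\end{proof}

\subsection{Convergence on the dual complex}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
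Let $F\in C_c((\X,B)^\hyb)$ and $F_Y=F|_{\sigma_Y^\circ}$. For small $\varepsilon$, the continuous functions $w_i\circ\Log$ are bounded on the compact set $\supp F\cap\{|t|\leq\varepsilon\}$. With \eqref{EqLog} this gives (a). If $y\in Y$ lies on no further component of $D$ and $p_k$ tends to $(y,w)$, then $\Log p_k\to w$ by \eqref{EqLog}. So $p_k\to w$ in $(\X,B)^\hyb$, which gives (b). Now apply Proposition~\ref{PropMain}.
\end{proof}

\section{Convergence on the non-Archimedean hybrid space}\label{SecNA}

We return to the setting of Theorem~\ref{ThmA}.

\subsection{Monomial valuations as limits of points}
Let $Y$ be a maximal stratum, $U$ a chart meeting $Y$, and $w\in\sigma_Y^\circ$. Taylor expansion in $z'$ embeds $\OO(U)$ in the domain $R=\OO(\D_\delta^{n-d})[[z_0,\dots,z_d]]$. On $R$ we have the monomial valuation
\[
v_w\Big(\sum_\alpha f_\alpha(y)\,z'^\alpha\Big)=\min\{\langle w,\alpha\rangle\mid f_\alpha\not\equiv0\}.
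\]
Since $z_0$ divides $t$, the ring $R$ is a $\C[[t]]$-algebra. Since $v_w(t)=1$, the field $(\Frac R,v_w)$ is a valued extension of $K$. The tuple $\xi$ satisfies the equations of $X$, so it defines a point $\nu_Y(w)\in X_K^\an$. As $\min_jv_w(\xi_j)=0$,
\begin{equation}\label{EqNu}
\ell_P(\nu_Y(w))=v_w(P(\xi))\qquad(P\in\mathcal P).
\end{equation}
For $f\neq0$, the function $w\mapsto v_w(f)$ is finite and concave on $\R_{>0}^{d+1}$, hence continuous. So $\nu_Y:\sigma_Y^\circ\to X_K^\an$ is continuous. Its image avoids $Z_K^\an$ for every nowhere dense meromorphic subset $Z$, because some equation of $Z$ does not vanish identically on $U$. In particular it avoids $B_K^\an$.

Call $w$ \emph{generic} if $w_0,\dots,w_d$ are linearly independent over $\Q$. Almost every $w\in\sigma_Y$ is generic, since each of the countably many rational linear hyperplanes meets $\{\sum b_iw_i=1\}$ in a proper affine subspace or not at all.

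\begin{lem}\label{LemMonomial}
Let $w\in\sigma_Y^\circ$ be generic and let $P\in\mathcal P$. For almost every $y\in Y\cap U$, every sequence $p_k$ tending to $(y,w)$ satisfies $\ell_P(\varphi(p_k))\to\ell_P(\nu_Y(w))$.
\end{lem}

\begin{proof}
We may assume that $f=P(\xi)$ is holomorphic on $U$, and that $f\neq0$, as otherwise both sides are $+\infty$. Since $w$ is generic, the minimum defining $v_w(f)$ is attained at a single exponent $\alpha$. Almost every $y$ satisfies $f_\alpha(y)\neq0$; fix such a point. Choose an integer $M$ with $M\min_iw_i>\langle w,\alpha\rangle$. Near $(0,y)$, Taylor's formula gives
\[
f=\sum_{|\beta|<M}f_\beta\,z'^\beta+O\big(\max_{i\leq d}|z_i|^M\big).
\]
Along $p_k$ we have $|z'^\beta|=|t|^{\langle w,\beta\rangle+o(1)}$ for each $\beta$. So the remainder and all the terms with $\beta\neq\alpha$ are $o(|z'^\alpha|)$, and $f/z'^\alpha\to f_\alpha(y)\neq0$. Therefore $\log|f|/\log|t|\to\langle w,\alpha\rangle=v_w(f)$. We conclude by \eqref{EqEll} and \eqref{EqNu}.
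\end{proof}

The lemma shows that $\nu_Y$ does not depend on the chart. Indeed, suppose that two charts overlap on $Y$, and fix $P$ and a generic $w$. Choose $y$ in the overlap, outside both exceptional sets and with nonzero coordinates. The sequence $(k^{-w_0},\dots,k^{-w_d},y)$ tends to $(y,w)$, so both charts give the same value of $\ell_P(\nu_Y(w))$. By continuity they agree for all $w$, and $Y$ is connected. For smooth $X$, the map $\nu_Y$ is the usual embedding of a face in $X_K^\an$ by monomial valuations \cite{MN}.

The exceptional set in Lemma~\ref{LemMonomial} depends on $P$, and $\mathcal P$ is uncountable. This causes no difficulty once a test function is fixed.

\begin{cor}\label{CorTest}
Let $w\in\sigma_Y^\circ$ be generic and let $F$ be a continuous function on $X^\hyb$. For almost every $y\in Y$, every sequence $p_k$ tending to $(y,w)$ satisfies $F(\varphi(p_k))\to F(\nu_Y(w))$.
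\end{cor}

\begin{proof}
For each $j\geq1$, the point $\nu_Y(w)$ has a neighborhood on which $|F-F(\nu_Y(w))|<1/j$ and which is defined by open conditions on finitely many $\ell_P$. Only countably many $P$ occur in all. Cover $Y$ by finitely many charts, and discard the null sets given by Lemma~\ref{LemMonomial} for these $P$. For any remaining $y$, the sequence $\varphi(p_k)$ eventually lies in each of the neighborhoods.
\end{proof}

\subsection{The convergence theorem}
We define the limit measure by
\begin{equation}\label{EqLimit}
\mu_0=\sum_{Y\text{ maximal}}\rho_Y(Y)\,(\nu_Y)_*\lambda_Y .
\end{equation}
It is a nonzero measure on $X_K^\an\setminus B_K^\an$, and it gives no mass to $Z_K^\an$.

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $F\in C_c((X,Z)^\hyb)$, and extend it by zero to a continuous function on $X^\hyb$. We apply Proposition~\ref{PropMain} to $F\circ\varphi$ and $F_Y=F\circ\nu_Y$. Condition (b) is Corollary~\ref{CorTest}.

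To check (a), let $Q_1,\dots,Q_s$ be equations of $Z$ with coefficients holomorphic at $0$. The function $h=\min_j\ell_{Q_j}$ is continuous and finite on $(X,Z)^\hyb$, so $h\leq C$ on $\supp F$ for some $C$. Let $z_i$ be a coordinate of a chart with $a_i=b_i=0$. For $0<|t|\ll1$ the hyperplane $\{z_i=0\}$ maps into the non-klt locus, and hence into $Z$. So $z_i$ divides every $Q_j(\xi)$. By \eqref{EqEll},
\[
h\circ\varphi\geq\frac{\log|z_i|}{\log|t|}-o(1),
\]
uniformly on compact subsets of the chart. On such a subset, for $|t|\ll1$, the function $F\circ\varphi$ therefore vanishes wherever $|z_i|<|t|^{C+1}$.

The proposition now shows that $F$ is $\mu_0$-integrable, so that $\mu_0$ is locally finite on $(X,Z)^\hyb$, and that the rescaled integrals $\int F\,d\mu_t$ converge to $\int F\,d\mu_0$.
\end{proof}

\begin{eg}[The role of the non-klt locus]\label{EgQuartic}
Let $S\subset\PP^3$ be the quartic surface
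\[
x_0(x_1^3+x_2^3+x_3^3)+x_1^4+x_2^4+x_3^4=0.
\]
It is normal, with trivial canonical bundle. Its only singular point is the ordinary triple point $[1:0:0:0]$, which is resolved by one blowup with discrepancy $-1$. So $X=S\times\D^*$ with $B=0$ is log canonical and log-Calabi-Yau, and $\mu_t(X_t)=\infty$. The function $F=|t|$ is continuous on the compact space $(X,B)^\hyb=X^\hyb$ and vanishes on the central fiber, yet $\int F\,d\mu_t=\infty$ for every $t\neq0$. Thus no rescaling of $\mu_t$ converges against all of $C_c((X,B)^\hyb)$. Theorem~\ref{ThmA} applies with $Z=\{[1:0:0:0]\}\times\D^*$.
\end{eg}

\end{document}
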